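\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\Gamma}
\newcommand{\z}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\BA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bq}{\mathbf q}
\newcommand{\CD}{\mathcal D}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\CW}{\mathcal W}
\newcommand{\GH}{\mathfrak H}
\newcommand{\GS}{\mathfrak S}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Pure absolute continuity in Smilansky's model]
{Smilansky's model with several oscillators: absence of eigenvalues and
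unitarity of the wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Smilansky's model with $K$ oscillators attached at different
points of a metric graph. For two oscillators on the line, Evans and
Solomyak identified the absolutely continuous part of the Hamiltonian by
means of wave operators. We prove that on the line, for any $K$, this part
is the whole operator as soon as one of the couplings is supercritical,
whatever the others are. On any connected graph with finitely many edges,
the same assumption forces every eigenfunction to be a polynomial in the
oscillator variables times the Gaussian. The assumption is sharp: for $K=2$
on the line, eigenvalues occur at critical coupling, and embedded
eigenvalues occur below it.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

The ``irreversible quantum graph'' of Smilansky \cite{SM} consists of a
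particle on a metric graph $\G$ and of $K$ harmonic oscillators, the $k$-th
of which is attached at a point $o_k\in\G$. The Hamiltonian $\BA$ acts in
$L^2(\G\times\R^K)$ by the differential expression
\begin{equation}\label{expr}
-U''_{x^2}+\sum_{k=1}^K\frac{\nu_k^2}{2}\bigl(-U''_{q_k^2}+q_k^2U\bigr),
\end{equation}
and the coupling enters through the matching conditions
\begin{equation}\label{match0}
[U'_x](o_k,\bq)=\alpha_kq_kU(o_k,\bq),\qquad k=1,\dots,K.
\end{equation}
Here $[u'](v)$ is the sum of the outgoing derivatives of $u$ at $v$. Let
$d_k$ be the degree of $o_k$, so that $d_k=2$ on the line, and put
\[
\mu_k=\frac{d_k\nu_k}{\sqrt2\,\alpha_k}.
\]
We call the $k$-th oscillator \emph{subcritical}, \emph{critical} or
\emph{supercritical} if $\mu_k>1$, $\mu_k=1$ or $\mu_k<1$ respectively.

The case $K=1$ was studied by Solomyak \cite{S1,S3} and by Naboko and
Solomyak \cite{NS}. For a supercritical oscillator on the line, the
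absolutely continuous (a.c.) spectrum is $\R$ and there are no eigenvalues
\cite[Theorems 5.1, 5.2]{NS}. Pure absolute continuity in this case is
stated in \cite{ELT}.

Evans and Solomyak \cite{ES1} treated two oscillators on the line. They
compared $\BA$ with the operator $\BA^\circ$ obtained by inserting a
Dirichlet condition between $o_1$ and $o_2$. Their main theorem says that
the wave operators for this pair exist and are complete, so that the a.c.
parts of $\BA$ and $\BA^\circ$ are unitarily equivalent. In \cite{ES2} they
studied the eigenvalues below the continuum for two subcritical
oscillators. Guarneri \cite{G} derived the collapse of wave packets for
several supercritical oscillators on a circle, assuming the completeness of
the wave operators. His conclusions concern initial states in the a.c.
subspace, and he pointed out that symmetry can preserve some eigenvalues.
For $K>1$ these papers leave open which states belong to the a.c. subspace
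in the supercritical regime.

Here we answer this question. If at least one oscillator is supercritical,
then on the line \emph{every} state belongs to the a.c. subspace, with no
exceptional values of the parameters. On a general graph the singular
subspace is spanned by eigenfunctions with finite Hermite expansions, and
each eigenspace is the kernel of a finite matrix.

Let us outline the argument. For $K=1$ the eigenvalue equation is a
three-term recurrence, and the asymptotics of its two solutions exclude
eigenvalues. For $K>1$ there is one recurrence along each coordinate line
of the lattice $\N_0^K$, and these are coupled by tunnelling between the
points $o_k$. The coupling decays very fast. This suffices for the
stability of the a.c. spectrum, but it does not by itself rule out embedded
eigenvalues. We proceed in two steps.

First, a Carleman estimate which is uniform over the lattice lines shows
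that an eigenfunction contains only finitely many levels of each
supercritical oscillator. This step is in the spirit of Kato \cite{K} and
of Froese and Herbst \cite{FH}. It does not apply to the other oscillators,
whose recurrences do have decaying solutions.

In the second step we use the exact leading term of the tunnelling
amplitude. If one oscillator has finitely many occupied levels, then the
waves which reach it from a neighbour must cancel one another. Their
amplitudes are exponentials of algebraic functions of the neighbour's level
number, while the recurrences have algebraic coefficients. The cancellation
is impossible for reasons of transcendence, and subanalytic geometry makes
this obstruction quantitative.

Both steps apply to a class of solutions wider than $L^2$. A subordinacy
argument, modelled on \cite{GP}, then disposes of the rest of the singular
spectrum.

We write $\N_0=\{0,1,\dots\}$, $e_k$ for the unit vectors of $\N_0^K$, and
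$|n|=n_1+\dots+n_K$. The trace class is denoted by $\GS_1$ and the set of
eigenvalues by $\sigma_p$. The letters $C,c$ denote positive constants
which may change from line to line.

\section{Statement of the problem. Results}\label{st}

\subsection{The operator $\BA$.}
The graph $\G$ has finitely many edges, each of which is a finite interval
or a half-line (a \emph{lead}). At the vertices we impose continuity and
the Kirchhoff condition $[u']=0$, except that some vertices of degree one
may carry the Dirichlet condition. This defines the Laplacian $-\Delta$.
The points $o_1,\dots,o_K$ are distinct non-Dirichlet vertices. Vertices of
degree two are allowed, so we may assume that there are no loops. We fix
$\ell\in(0,1]$ not exceeding the length of any edge.

We take $\nu_k>0$ and $\alpha_k>0$. This loses nothing, since the sign of
$\alpha_k$ is changed by $q_k\mapsto-q_k$, and the variable $q_k$ separates
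if $\alpha_k=0$.

Expanding in the normalized Hermite functions,
\[
U=\sum_{n\in\N_0^K}u_n(x)\chi_{n_1}(q_1)\cdots\chi_{n_K}(q_K),
\]
we identify $\GH=L^2(\G\times\R^K)$ with $\ell^2(\N_0^K;L^2(\G))$ and write
$U\sim\{u_n\}$. The expression \eqref{expr} becomes $\{-u_n''+r_nu_n\}$,
where $r_n=\sum_k\nu_k^2(n_k+1/2)$. With $f_n^k=u_n(o_k)$, the conditions
\eqref{match0} become
\begin{equation}\label{match}
[u_n'](o_k)=\frac{\alpha_k}{\sqrt2}
\bigl(\sqrt{n_k+1}\,f^k_{n+e_k}+\sqrt{n_k}\,f^k_{n-e_k}\bigr).
\end{equation}
We put $|f_n|=\max_k|f_n^k|$. Let $\CW$ be the space of continuous
functions on $\G$ which lie in $H^2$ on each edge and satisfy the vertex
conditions at all vertices other than $o_1,\dots,o_K$.

\begin{defn}
The domain $\CD$ of $\BA$ consists of those $U\in\GH$ for which
$u_n\in\CW$ for all $n$, the conditions \eqref{match} hold, and
$\BA U\sim\{-u_n''+r_nu_n\}$ lies in $\GH$. A family $\{u_n\}$ is called
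\emph{finite} if only finitely many $u_n$ are non-zero. The set of finite
elements of $\CD$ is denoted by $\CD^\bullet$.
\end{defn}

Thus a finite $U$ is $e^{-|\bq|^2/2}$ times a polynomial in $\bq$ with
coefficients depending on $x$.

\subsection{The operator $\BA^\circ$.}
Let $Z$ be a finite set of interior points of edges. Cutting $\G$ at these
points and imposing the Dirichlet condition at the new ends, we obtain an
operator $\BA^\circ$ of the same type in $\GH$. The setting of \cite{ES1}
is
\begin{equation}\label{ES}
\G=\R,\qquad K=2,\qquad o_1=1,\quad o_2=-1,\qquad Z=\{0\}.
\end{equation}
We need the following extension of \cite[Theorems 2.3, 2.8]{ES1}. A short
proof is given in section \ref{sa}.

\begin{prop}\label{basic}
For all values of the parameters, $\BA$ is self-adjoint and $\CD^\bullet$
is a core for it. For $\Lambda\notin\R$ and $p\in\N$ the operator
$(\BA-\Lambda)^{-p}-(\BA^\circ-\Lambda)^{-p}$ is compact, and it belongs to
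$\GS_1$ if $p>K$.
\end{prop}

By Kato's theorem \cite[Theorem 6.5.1, Remark 6.5.2]{Y}, such a trace class
inclusion implies that the wave operators for $(\BA,\BA^\circ)$ and
$(\BA^\circ,\BA)$ exist and are complete. They are defined on the a.c.
subspaces, and our purpose is to determine the a.c. subspace of $\BA$.

\subsection{The singular subspace of $\BA$.}
Let $-\Delta_D$ be the Laplacian with the Dirichlet condition at all the
points $o_k$. Let $\CN\subset L^2(\G)$ be the closed span of those
eigenfunctions of $-\Delta$ which vanish at all the $o_k$. On
$\CN\otimes L^2(\R^K)$ there is no interaction, and $\BA$ has pure point
spectrum there. Our main result is as follows.

\begin{thm}\label{main}
Let $\G$ be connected and let $\min_k\mu_k<1$.

\noindent{\rm1)} Every eigenfunction of $\BA$ is finite, and the
eigenfunctions span the singular subspace. The eigenvalues have finite
multiplicity and lie in the set
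$\{r_n+\varkappa: n\in\N_0^K,\ \varkappa\in\sigma_p(-\Delta_D)\}$, which
has no finite accumulation points.

\noindent{\rm2)} If $\G$ is a tree with at most one vertex of degree one,
in particular if $\G$ is the line or the half-line, then the spectrum of
$\BA$ is purely absolutely continuous.

\noindent{\rm3)} Fix $\G$ and the points $o_k$. For almost every
$(\nu_1,\dots,\nu_K)$ and then almost every $(\alpha_1,\dots,\alpha_K)$
with $\min_k\mu_k<1$, the singular subspace is $\CN\otimes L^2(\R^K)$.
\end{thm}

This yields the following strengthening of the main theorem of \cite{ES1}.

\begin{thm}\label{wave}
Let $K\ge2$, $\min_k\mu_k<1$, and let $\G$ be as in part {\rm2)} of Theorem
\ref{main}. Then the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{it\BA^\circ}e^{-it\BA}
\]
exist on the whole of $\GH$ and map it unitarily onto the a.c. subspace of
$\BA^\circ$. The operator $\BA$ is unitarily equivalent to multiplication
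by the independent variable in $L^2(\R;\ell^2)$. In the setting \eqref{ES}
with $\mu_1,\mu_2<1$, the operators $W_\pm$ are unitary in $\GH$ and
$\BA=W_\pm^*\BA^\circ W_\pm$.
\end{thm}

Suppose that in \eqref{ES} we have $\mu_1<1$, while $\mu_2$ is slightly
larger than $1$. Then $\BA^\circ$ has infinitely many embedded eigenvalues,
by \cite[Proposition 1.4]{ES2} and separation of variables. Nevertheless,
$\BA$ has none.

\subsection{Sharpness of the assumptions.}
In part 2) of Theorem \ref{main} one cannot allow two vertices of degree
one, and in part 3) one cannot omit ``almost''. Indeed, let
$\G=[-\pi/2,\pi/2]$ with Dirichlet ends, $K=1$, $o_1=0$ and $\nu_1^2=5$.
For every value of $\alpha_1$ the function
\[
U(x,q)=\Bigl(\cos3x+\frac{\alpha_1}4\,q\sin2|x|\Bigr)e^{-q^2/2}
\]
satisfies \eqref{match0} and $\BA U=\frac{23}2U$, and it does not vanish at
$o_1$. Such eigenfunctions resemble the exceptional solutions found by Judd
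\cite{J} for a two-level system coupled to an oscillator.

The assumption on the couplings is also sharp.

\begin{thm}\label{sharp}
Let $\G=\R$, $K=2$ and $L=|o_1-o_2|$.

\noindent{\rm1)} If $\min(\mu_1,\mu_2)=1$, then $\BA$ has a negative
eigenvalue for all sufficiently small $L$.

\noindent{\rm2)} If $\nu_1=\nu_2=\nu$ and $\mu_1=\mu_2>1$, then for an
unbounded set of values of $L$ the operator $\BA$ has an eigenvalue in
$(\nu^2,2\nu^2)$, that is, inside its a.c. spectrum $[\nu^2,\infty)$.
\end{thm}

For $\mu_1,\mu_2>1$ there is always an eigenvalue below the continuum
\cite[Theorem 1.5]{ES2}. Hence \emph{two oscillators on the line give
purely a.c. spectrum at every distance $L$ if and only if one of them is
supercritical}. Neither effect in Theorem \ref{sharp} occurs for one
oscillator on the line \cite[Theorem 5.2]{NS}. We do not attempt to
classify the eigenvalues when no oscillator is supercritical.

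\subsection{A uniqueness theorem.}
By a \emph{$k$-line} we mean a subset of $\N_0^K$ on which $m=n_k$ runs
over $\N_0$ while the other coordinates are fixed.

\begin{defn}\label{nonrad}
Let $\lambda\in\R$. A family $\{u_n\}\subset\CW$ satisfying
$-u_n''+r_nu_n=\lambda u_n$ and \eqref{match} is a \emph{non-radiating
solution} if $|f_n|\le Cr_n^p$ for some $C,p$, and if on each $k$-line with
$\mu_k<1$ the sequence $x_m=f_n^k$ satisfies
\begin{equation}\label{sub}
\liminf_{m\to\infty}m^{1/4}\bigl(|x_m|+|x_{m+1}|\bigr)=0.
\end{equation}
\end{defn}

Theorem \ref{main} is derived from the next statement, whose proof occupies
most of the paper.

\begin{thm}\label{rellich}
If $\G$ is connected and $\min_k\mu_k<1$, then every non-radiating solution
is finite.
\end{thm}

\section{Auxiliary material}\label{au}

\subsection{The homogeneous equation on $\G$.}
Let $u\in\CW$ solve $-u''+\z^2u=0$. If $|\z|\ge1$, then rescaling an
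interval of length $\ell/|\z|$ adjacent to $o_k$ gives
\begin{equation}\label{trace}
|u(o_k)|^2\le C|\z|\,\|u\|^2.
\end{equation}
For connected $\G$, let $L_{kl}$ be the distance between $o_k$ and $o_l$ if
$k\ne l$, and put $L_{kk}=\ell$. Thus $L_{kl}\ge\ell$ for all $k,l$.

\begin{lem}\label{dtn}
Let $\gamma=\re\z$ be sufficiently large. Then $u$ is determined by the
values $f^k=u(o_k)$, it depends continuously on them and on $\z$, and
\[
[u'](o_k)=-\z\Bigl(d_kf^k-\sum_l\tau_{kl}(\z)f^l\Bigr),\qquad
|\tau_{kl}(\z)|\le Ce^{-L_{kl}\gamma}.
\]
If $k\ne l$ and some shortest path from $o_k$ to $o_l$ avoids the other
points $o_j$, then there are $c_{kl},\eta>0$ such that
\begin{equation}\label{lead}
\tau_{kl}(\z)=e^{-L_{kl}\z}\bigl(c_{kl}+O(e^{-\eta\gamma})\bigr).
\end{equation}
\end{lem}

\begin{proof}
On each edge $u$ is determined by its values at the vertices. Its outgoing
derivative at $v$ is $-\z u(v)$ along a lead, and it is
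$-\z\bigl(u(v)\coth a\z-u(w)/\sinh a\z\bigr)$ along an edge $vw$ of length
$a$. Hence
\[
[u'](v)=-\z\Bigl(\deg(v)u(v)-\sum_wB_{vw}u(w)\Bigr).
\]
Here $B_{vv}=O(e^{-2\ell\gamma})$, and each edge $vw$ of length $a$
contributes $2e^{-a\z}(1+O(e^{-2\ell\gamma}))$ to $B_{vw}$.

We eliminate the values at the Kirchhoff vertices by the Neumann series.
This expresses $\tau_{kl}$ as a sum over the walks from $o_k$ to $o_l$
whose intermediate vertices are Kirchhoff vertices other than the $o_j$.
The weight of a walk is the product of its factors $B_{vw}$, divided by the
degrees of the intermediate vertices. The walks with $N$ steps contribute
at most $C^Ne^{-\gamma\max(L_{kl},N\ell)}$, which gives convergence and the
upper bound. Each shortest path among these walks contributes
$e^{-L_{kl}\z}(c+O(e^{-2\ell\gamma}))$ with $c>0$. The remaining walks
together contribute $O(e^{-(L_{kl}+\eta)\gamma})$ for some $\eta>0$. This
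proves \eqref{lead}.
\end{proof}

\subsection{A three-term recurrence.}
Fix $\mu>0$. For $s\in\R$ and $\ve\ge0$ put
\[
(\CJ_{s-i\ve}x)_m=\sqrt{m+1}\,x_{m+1}+2\mu\sqrt{m+s-i\ve}\;x_m
+\sqrt m\,x_{m-1},\qquad m\in\N_0.
\]
Only indices with $m+s\ge1$ will matter, and for them we take the principal
branch of the root.

We record a barrier. Let $a\ge0$ and $\psi_m=e^{a\sqrt{m+s}}$. If $s$ is
large enough, depending on $a$, then
\begin{equation}\label{barrier}
2\sqrt{m+s}\,\psi_m-\sqrt{m+1}\,\psi_{m+1}-\sqrt m\,\psi_{m-1}
\ge\frac{\psi_m}{\sqrt{m+s}},\qquad m\in\N_0.
\end{equation}
Indeed, $\psi_{m+1}+\psi_{m-1}\le(2+C(m+s)^{-1})\psi_m$ by Taylor's
formula, and $2\sqrt{m+s}-2\sqrt{m+1}\ge(s-1)/\sqrt{m+s}$.

We call a bounded positive sequence $w$ a \emph{$\delta$-weight} if
$w_m=\theta_mw_{m-1}$ for $m\ge1$, where
\[
\theta_m\ge1,\qquad
0\le\log\frac{\theta_m}{\theta_{m+1}}\le\frac\delta{m+1},\qquad m\in\N_0.
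\]

\begin{lem}\label{rec}
Let $x$ be polynomially bounded and let $g=\CJ_{s-i\ve}x$ decay faster than
any power of $m$. If $\mu<1$, assume also \eqref{sub}. Put
\[
D_m^2=\ve\sum_{j\ge m}(j+s)^{-1/2}|x_j|^2,
\]
with $D_m=0$ if $\ve=0$. There are positive constants $C,C_*,s_0,\delta$,
depending only on $\mu$, for which the following holds.

\noindent{\rm(a)} If $\mu<1$ and $m\ge m_*:=\lceil C_*(1+|s|)\rceil$, then
\[
m^{1/4}|x_m|\le C\Bigl(\sum_{j>m}|g_j|+D_m\Bigr).
\]

\noindent{\rm(b)} If $\mu<1$, $s\ge s_0$ and $w$ is a $\delta$-weight, then
\[
\sup_mw_m|x_m|\le Cs^2\Bigl(\sum_jw_j|g_j|+D_0\sup_jw_j\Bigr).
\]

\noindent{\rm(c)} If $\mu\ge1$ and $s\ge s_0$, then
$\sup_m|x_m|\le\sup_j\sqrt{j+s}\,|g_j|$.

\noindent{\rm(d)} Let $\mu\ge1$, $s\ne1/2$ and $x_m=O(m^{1/4})$. If $m_0$
is large enough, depending on $\mu$ and $s$, then for $m\ge m_0$
\[
|x_m|\le C(\mu,s,m_0)\,m\Bigl(|x_{m_0}|+|x_{m_0+1}|
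+\sum_{j>m_0}j|g_j|+D_{m_0}\Bigr).
\]
\end{lem}

\begin{proof}
We may assume that the quantities $D_m$ which occur are finite. Put
$b_m=\sqrt2\,(\frac m2)!/(\frac{m-1}2)!$, so that $b_mb_{m-1}=m$. The
sequence $b_m$ is strictly increasing, by the logarithmic convexity of the
gamma function, and Stirling's formula gives
\begin{equation}\label{stirling}
b_m^2=m+\frac12+\frac1{8m}+O(m^{-2}).
\end{equation}
The substitution $y_m=b_m^{1/2}x_m$, $y_{-1}=0$, leads to
\[
y_{m+1}+y_{m-1}+2v_my_m=G_m,\qquad v_m=\frac{\mu\sqrt{m+s}}{b_m}.
\]
Here $G_m=b_m^{-1/2}g_m+h_my_m$ and $|h_m|\le2\mu\ve/(b_m\sqrt{m+s})$.
Therefore, if $m+s\ge1$,
\begin{equation}\label{diss}
\sum_{j>m}|h_jy_j|\bigl(|y_{j-1}|+|y_{j+1}|\bigr)\le CD_m^2.
\end{equation}
For $m=0$ the term $j=0$ may be included in the sum. The quantity
\[
E_m=v_m^{-1}\bigl(|y_m|^2+|y_{m+1}|^2\bigr)+2\re y_m\overline{y_{m+1}}
\]
satisfies the identity
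\begin{equation}\label{energy}
\begin{split}
E_m-E_{m-1}={}&(v_m^{-1}-v_{m-1}^{-1})\bigl(|y_{m-1}|^2+|y_m|^2\bigr)\\
&+v_m^{-1}\re G_m(\overline{y_{m+1}}-\overline{y_{m-1}}).
\end{split}
\end{equation}

(a) By \eqref{stirling}, for $C_*$ large and $m\ge m_*$ we have
\[
\mu/2\le v_m\le(1+\mu)/2,\qquad |v_{m+1}-v_m|\le C(1+|s|)m^{-2}.
\]
So $E_m$ is comparable to $|y_m|^2+|y_{m+1}|^2$, and the total variation of
$v$ on $[m_*,\infty)$ is at most $C/C_*$. By \eqref{sub},
$\liminf E_m=0$. We apply the discrete Gronwall inequality to
\eqref{energy}, backwards from infinity, and obtain for
$X=\sup_{j\ge m}|y_j|$
\[
X^2\le C\sum_{j>m}|G_j|\bigl(|y_{j-1}|+|y_{j+1}|\bigr).
\]
The right-hand side is finite, so $X<\infty$. By \eqref{diss},
$X^2\le C(X\sum_{j>m}|g_j|+D_m^2)$, which proves (a).

(b) We have
\[
(m+1)\log\frac{v_m}{v_{m+1}}\ge(m+1)\log\frac{b_{m+1}}{b_m}
-\frac{m+1}{2(m+s)}.
\]
The first term on the right is positive and tends to $1/2$ as $m\to\infty$.
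The subtracted term is at most $1/2-c$ when $s\ge2$ and $m\le m_*$, and it
tends to zero as $s\to\infty$ for each fixed $m$. Hence there are
$\delta>0$ and $s_0\ge2$ such that
\begin{equation}\label{mono}
\log\frac{v_m}{v_{m+1}}\ge\frac{2\delta}{m+1},\qquad
0\le m\le m_*,\quad s\ge s_0.
\end{equation}

Let $B=\sum_jw_j|g_j|+D_0\sup_jw_j$. Since $w$ is non-decreasing, (a) gives
\begin{equation}\label{tailw}
w_{m+1}|y_m|\le CB,\qquad m\ge m_*.
\end{equation}
Put $Y_m=w_my_m$ for $0\le m\le m_*$, and $Y_m=0$ otherwise. Then
\begin{equation}\label{conj}
\theta_{m+1}^{-1}Y_{m+1}+\theta_mY_{m-1}+2v_mY_m=\widetilde G_m,
\end{equation}
where $\widetilde G_m=w_mG_m$ for $m<m_*$, $\widetilde G_m=0$ for
$m>m_*+1$, and
\[
\widetilde G_{m_*}=w_{m_*}(G_{m_*}-y_{m_*+1}),\qquad
\widetilde G_{m_*+1}=w_{m_*+1}y_{m_*}.
\]
Multiply \eqref{conj} by
$v_m^{-1}(\overline{Y_{m-1}}-\overline{Y_{m+1}})$, take real parts and sum
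over $m\ge0$. The contribution of $2v_mY_m$ telescopes to zero. For the
other terms we use the identity
\[
\re(\theta\xi+\theta'\xi')(\overline\xi-\overline{\xi'})
=\frac{\theta+\theta'}2\bigl(|\xi|^2-|\xi'|^2\bigr)
+\frac{\theta-\theta'}2|\xi-\xi'|^2
\]
with $\theta=\theta_m\ge\theta'=\theta_{m+1}^{-1}$, and drop its last term.
Put
\[
\beta_m=\frac{\theta_m+\theta_{m+1}^{-1}}{2v_m},\qquad\beta_{-1}=0,
\qquad X=\max_m|Y_m|.
\]
Using $v_m^{-1}\le C$, \eqref{diss} and \eqref{tailw}, we arrive at
\[
\sum_{m=0}^{m_*}(\beta_{m+1}-\beta_{m-1})|Y_m|^2\le C(BX+B^2).
\]
For a $\delta$-weight,
$\theta_{m+1}+\theta_{m+2}^{-1}\ge
e^{-\delta/(m+1)}(\theta_m+\theta_{m+1}^{-1})$. Together with \eqref{mono}
this gives $\beta_{m+1}\ge e^{\delta/(m+1)}\beta_m$ for $0\le m\le m_*$.
Also $\beta_m\ge(2v_m)^{-1}\ge cs^{-1/2}$. So every coefficient in the last
sum is at least $cs^{-3/2}$, and $X\le Cs^{3/2}B$. With \eqref{tailw} this
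proves (b).

(c) Since $\mu|\sqrt{m+s-i\ve}|\ge\sqrt{m+s}$, we have
\[
2\sqrt{m+s}\,|x_m|-\sqrt{m+1}\,|x_{m+1}|-\sqrt m\,|x_{m-1}|\le|g_m|.
\]
Let $\eta>0$. If the sequence $|x_m|-\eta e^{\sqrt{m+s}}$ takes a positive
value, it attains a positive maximum $X$. At the maximum point,
\eqref{barrier} with $a=1$ and with $a=0$ gives $X/\sqrt{m+s}\le|g_m|$. Now
let $\eta\to0$.

(d) Suppose first that $\mu>1$ or $s>1/2$. Then
$2\mu\sqrt{m+s}-\sqrt{m+1}-\sqrt m\ge cm^{-1/2}$ for large $m$. The maximum
$X$ of $|x_m|/m$ over $m\ge m_0$ is attained. If it is attained at some
$m>m_0$, then $|g_m|\ge X(c\sqrt m-1)\ge X$. The claim follows.

Suppose now that $\mu=1$ and $s<1/2$. By \eqref{stirling}, for $m\ge m_0$
the sequence $v_m$ is increasing and $v_m^{-1}-1\ge c/m$. Thus
$E_m\ge c|y_m|^2/m$, and the first term on the right of \eqref{energy} is
non-positive for $m>m_0$. The number $X=\sup_{m\ge m_0}m^{-1/2}|y_m|$ is
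finite by assumption. Summing \eqref{energy} from $m_0+1$, we get
\[
X^2\le C\Bigl(E_{m_0}+X\sum_{j>m_0}j^{1/2}|g_j|+D_{m_0}^2\Bigr),
\]
which implies (d).
\end{proof}

\subsection{Recurrences with a transcendental constraint.}
We use the class of finitely (or globally) subanalytic sets and functions;
see van den Dries \cite{D} and also \cite{DM}. It contains the
semialgebraic sets and the graph of the exponential function restricted to
any compact interval. It is closed under Boolean operations, products and
projections. It has the following two properties.

(P1) If $X\subset\R^2$ is in the class, then the number of connected
components of $\{t:(t,s)\in X\}$ is finite and bounded uniformly in $s$.

(P2) A function of one variable in the class, defined for large $t$, is
$O(t^p)$ as $t\to+\infty$ for some $p$.

We also use a classical fact. \emph{If $\varphi_1,\dots,\varphi_N$ are
algebraic functions of one variable with non-constant pairwise differences,
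then $e^{\varphi_1},\dots,e^{\varphi_N}$ are linearly independent over the
algebraic functions.} To see this, take a shortest non-trivial relation,
divide by its first term and differentiate. The resulting shorter relation
must be trivial, so some $e^{\varphi_i-\varphi_j}$ with $i\ne j$ is
algebraic. This is impossible, since it has an essential singularity at a
pole of $\varphi_i-\varphi_j$.

Fix $\mu\ge1$, $a,\omega>0$ and $M\in\N_0$. For $0\le m\le M$ let $p_m(y)$
be a real polynomial in $\sqrt y,\sqrt{y+\omega},\dots,\sqrt{y+M\omega}$
which does not vanish identically on $y\ge1$. Given real numbers $t,s$ with
$t\ge0$, $t+s\ge1$, and complex numbers $x_m(j)$, $j=t,t+1,\dots$, put
\begin{align*}
\Phi_m(j)&=\sqrt{j+1}\,x_m(j+1)+2\mu\sqrt{j+s+m\omega}\;x_m(j)
+\sqrt j\,x_m(j-1),\\
\Psi(j)&=\sum_{m=0}^Mp_m(j+s)\,
e^{-a(\sqrt{j+s+m\omega}-\sqrt{j+s})}\,x_m(j).
\end{align*}

\begin{lem}\label{obs}
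There are $T\in\N$ and $C,p>0$, independent of $t,s$ and $x$, such that
\[
\max_m|x_m(t)|\le C(1+t+|s|)^p
\Bigl(\max_{m,\ t<j<t+T}|\Phi_m(j)|+\max_{t\le j\le t+T}|\Psi(j)|\Bigr).
\]
\end{lem}

\begin{proof}
Fix an integer $H>M\omega$. The solutions of the equations $\Phi_m(j)=0$,
$j>t$, are parametrized by the $2M+2$ numbers $x_m(t),x_m(t+1)$. Let
$\Theta(t,s)$ be the determinant, in these coordinates, of the $2M+2$
linear forms
\[
e^{-a\sqrt{t+s+iH}}\,\Psi(t+iH),\qquad i=0,\dots,2M+1.
\]
For fixed $s$ it is real-analytic in $t\ge\max(0,1-s)$. We claim that it is
not identically zero.

Each row is a sum of $M+1$ vectors, one for each $m$. By multilinearity,
\[
\Theta(t,s)=\sum_\phi A_\phi(t)
\exp\Bigl(-a\sum_i\sqrt{t+s+iH+\phi(i)\omega}\Bigr),
\]
where $\phi$ runs over the maps $\{0,\dots,2M+1\}\to\{0,\dots,M\}$ and the
functions $A_\phi$ are algebraic. The numbers $iH+m\omega$ are pairwise
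distinct. So the difference of the exponents for two different maps is a
non-trivial combination of square roots with distinct branch points, and it
is not constant. It is therefore enough to find one non-zero $A_\phi$.

For $\phi(i)=\lfloor i/2\rfloor$ the corresponding matrix is
block-diagonal, and
\[
A_\phi(t)=\prod_{m=0}^Mp_m(t+s+2mH)\,p_m(t+s+(2m+1)H)\,w_m(t),
\]
where $w_m(t)$ is the determinant of the map
\[
\bigl(x_m(t),x_m(t+1)\bigr)\mapsto
\bigl(x_m(t+2mH),x_m(t+(2m+1)H)\bigr).
\]
As $t\to\infty$, $w_m(t)$ tends to the same determinant for the recurrence
$x(j+1)+2\mu x(j)+x(j-1)=0$. Since $\mu\ge1$, a non-trivial solution of
this recurrence has at most one zero. So the limit is non-zero, and the
claim is proved.

The exponents in $\Psi$ range over a compact interval. Hence all the
coefficients of $\Phi_m(t+i)$ and $\Psi(t+i)$ are continuous, finitely
subanalytic functions on the closed set
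$\Pi=\{(t,s):t\ge0,\ t+s\ge1\}$. The zero set of $\Theta$ is not affected
by the factors $e^{-a\sqrt{t+s+iH}}$, so it is finitely subanalytic. For
each $s$ the zeros of $\Theta(\cdot,s)$ are isolated. By (P1), their number
is bounded by some $N$ independent of $s$.

Put $T=N+(2M+1)H$. Consider the linear map which sends
$\{x_m(j)\}_{t\le j\le t+T}$ to the collection of all $\Phi_m(j)$ and
$\Psi(j)$ appearing in the lemma. It is injective for every $(t,s)\in\Pi$.
Indeed, $\Theta(t+i,s)\ne0$ for some $i\in\{0,\dots,N\}$. An element of the
kernel therefore vanishes at $t+i$ and $t+i+1$, and then everywhere by the
recurrences.

The least singular value $\sigma(t,s)$ of this map is thus positive,
continuous and finitely subanalytic on $\Pi$. It remains to apply (P2) to
the non-decreasing function
$R\mapsto\max\{\sigma(t,s)^{-1}:(t,s)\in\Pi,\ t+|s|\le R\}$.
\end{proof}

\section{Self-adjointness and comparison: proof of Proposition \ref{basic}}
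\label{sa}

\subsection{Self-adjointness.}
Connectedness is not used here, so the argument covers $\BA^\circ$ as well.
For $u,v\in\CW$ Green's formula reads
\[
(-u'',v)-(u,-v'')=\sum_k\Bigl([u'](o_k)\overline{v(o_k)}
-u(o_k)\overline{[v'](o_k)}\Bigr).
\]
Any finitely supported family $\{f_n^k\}$ is attained by an element of
$\CD^\bullet$. It follows, as in \cite[section 4]{NS}, that the restriction
of $\BA$ to $\CD^\bullet$ is symmetric and has adjoint $\BA$.

Let $\BA U=\pm iU$ and $a_N=\sum_{|n|=N}\|u_n\|^2$. Sum Green's formula
with $u=v=u_n$ over $|n|\le N$. By \eqref{match}, only the terms linking
$|n|=N$ with $|n|=N+1$ survive. Using \eqref{trace}, we get
\[
a_0+\dots+a_N\le C\sum_k\sum_{|n|=N}\sqrt{n_k+1}\,|f^k_nf^k_{n+e_k}|
\le C(N+1)(a_N+a_{N+1}).
\]
Since $\sum a_N<\infty$, the right-hand side tends to zero along a
subsequence. Hence $U=0$, and both deficiency indices vanish.

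\subsection{Powers of the resolvents.}
Write $R(\Lambda)$ and $R_\circ(\Lambda)$ for the two resolvents. Let
$-u''+r_nu=g$ on an interval $I$, and let $I'$ be a strictly interior
subinterval. The convolution of $g1_I$ with
$e^{-\sqrt{r_n}|x|}/(2\sqrt{r_n})$ differs from $u$ on $I$ by a solution of
the homogeneous equation. Consequently,
\[
\|u\|_{L^2(I')}\le Cr_n^{-1}\|g\|_{L^2(I)}
+Ce^{-c\sqrt{r_n}}\|u\|_{L^2(I)}.
\]
Let $U=R(\Lambda)^jF$ and $\xi_n=\sum_{i=0}^j\|(\BA^iU)_n\|$, so that
$\|\xi\|_{\ell^2}\le C\|F\|$. We iterate the last estimate on nested
intervals around $z\in Z$. On the smallest of them,
$\|u_n\|\le Cr_n^{-j}\xi_n$ and $\|u_n''\|\le Cr_n^{1-j}\xi_n$. Hence
\[
|u_n(z)|\le Cr_n^{1/4-j}\xi_n,\qquad|u_n'(z\pm0)|\le Cr_n^{3/4-j}\xi_n.
\]
The same bounds hold for $R_\circ(\Lambda)^jF$, by odd reflection at $z$.

Put $\gamma_0U=\{u_n(z)\}$ and $\gamma_1U=\{[u_n'](z)\}$, and let
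$\mathbf r$ be multiplication by $r_n$ in $\ell^2(\N_0^K\times Z)$. We have
shown that $\mathbf r^{j-1/4}\gamma_0R(\Lambda)^j$ and
$\mathbf r^{j-3/4}\gamma_1R_\circ(\Lambda)^j$ are bounded. Green's formula
gives $(\BA U,V)-(U,\BA^\circ V)=-(\gamma_0U,\gamma_1V)$ on the cores, and
by continuity on the domains. Therefore
$R(\Lambda)-R_\circ(\Lambda)
=(\gamma_0R(\overline\Lambda))^*\gamma_1R_\circ(\Lambda)$, and
\[
R(\Lambda)^p-R_\circ(\Lambda)^p
=\sum_{j=1}^p\bigl(\gamma_0R(\overline\Lambda)^j\bigr)^*
\gamma_1R_\circ(\Lambda)^{p+1-j}.
\]
Each term is $\mathbf r^{-p}$ multiplied by bounded operators on both
sides. The operator $\mathbf r^{-p}$ is compact, and it is of trace class
for $p>K$. \qed

\section{Non-radiating solutions: proof of Theorem \ref{rellich}}
\label{rel}

\subsection{The system on the lattice.}\label{latt}
Fix $\lambda\in\R$ and let $\Lambda=\lambda+i\ve$, $0\le\ve\le1$. The case
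$\ve>0$ will be needed in section \ref{sing}. Choose $R_0\ge\lambda+1$ so
large that Lemma \ref{dtn} applies to $\z_n=\sqrt{r_n-\Lambda}$ whenever
$r_n\ge R_0$. Suppose that $\{u_n\}\subset\CW$ satisfies \eqref{match}, and
that $-u_n''+r_nu_n=\Lambda u_n$ for $r_n\ge R_0$.

The number $s=(r_n-\lambda)/\nu_k^2-n_k$ is constant on each $k$-line, and
we call it the \emph{parameter} of the line. Only finitely many lines have
parameter below a given bound. By Lemma \ref{dtn}, at the points of a
$k$-line with $r_n\ge R_0$ the sequence $x_m=f_n^k$ satisfies
\begin{equation}\label{sys}
(\CJ_{s-i\ve/\nu_k^2}\,x)_m=g_n^k
:=\frac{\sqrt2}{\alpha_k}\,\z_n\sum_l\tau_{kl}(\z_n)f_n^l,
\end{equation}
where $\CJ$ is taken with $\mu=\mu_k$. With $\rho_n=e^{-\ell\sqrt{r_n}/2}$
we have
\begin{equation}\label{small}
r_n|g_n^k|\le C\rho_n|f_n|.
\end{equation}
We take $\delta$ and $s_0$ in Lemma \ref{rec} to serve for all the $\mu_k$.
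We also take $s_0$ so large that $r_n\ge R_0$ on every line with
$s\ge s_0$.

In the rest of this section $\ve=0$, and $\{u_n\}$ is a non-radiating
solution with $|f_n|\le Cr_n^p$, $p\ge2$.

\subsection{The supercritical oscillators.}\label{super}
Let $S=\{k:\mu_k<1\}$ and $|n|_S=\sum_{k\in S}n_k$. For $R>1$ put
\[
W(N)=\prod_{j=0}^N\max\Bigl\{1,\Bigl(\frac R{j+1}\Bigr)^\delta\Bigr\},
\qquad Q=\sum_n\rho_nW(|n|_S)|f_n|.
\]
The sequence $W$ is bounded, so $Q<\infty$. The function $W(|n|_S)$ is a
$\delta$-weight on each $k$-line with $k\in S$, and it is constant on the
other lines. We claim that
\begin{equation}\label{point}
W(|n|_S)|f_n^k|\le Cr_n^p\bigl(Q+W(N_0)\bigr)
\end{equation}
for all $n,k$, with $C$ and $N_0$ independent of $R$.

On the lines with $s\ge s_0$ this follows from \eqref{small} and Lemma
\ref{rec}, using part (b) if $k\in S$ and part (c) if $k\notin S$. Finitely
many lines remain. On those with $k\in S$, part (a) and the monotonicity of
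$W$ give \eqref{point} at all but finitely many points. On those with
$k\notin S$, the number $|n|_S$ is constant. So at all the points not yet
covered $|n|_S$ is bounded by some $N_0$, and there \eqref{point} follows
from $|f_n|\le Cr_n^p$.

Choose $N_1\ge N_0$, independent of $R$, such that
$C\sum_{|n|>N_1}\rho_nr_n^p\le1/2$, with $C$ from \eqref{point}. Splitting
the sum $Q$ at $|n|=N_1$, we find $Q\le C'W(N_1)+Q/2$. Thus
\[
\rho_n|f_n|\le2C'\,W(N_1)/W(|n|_S).
\]
For $|n|_S>N_1$ the right-hand side tends to zero as $R\to\infty$. Hence
$f_n=0$ whenever $|n|_S>N_1$.

\subsection{The remaining oscillators.}
Let $P$ be the set of those $k$ for which $n_k$ is bounded on
$\{n:|f_n|\ne0\}$. By section \ref{super}, $P\supset S\ne\emptyset$. In
view of Lemma \ref{dtn}, it remains to show that $P$ contains all the
indices.

Suppose that it does not. Among the pairs $k\in P$, $l\notin P$ choose one
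with the least distance $L_{kl}$. Renumber so that it is $k=1$, $l=2$, and
put $L=L_{12}$. By minimality, a shortest path from $o_1$ to $o_2$ contains
no other point $o_j$. So \eqref{lead} holds for $\tau_{12}$, and we may
assume that $\eta\le\ell/2$. Define
\[
\kappa_2=L,\qquad\kappa_k=L-\ell/2\quad(k\notin P,\ k\ne2),\qquad
\kappa_k=\ell/2\quad(k\in P).
\]
These numbers are positive. Since $L_{kl}\ge\ell$ always, and $L_{kl}\ge L$
for $k\in P$, $l\notin P$, we have
\begin{equation}\label{kappa}
\kappa_l-L_{kl}\le\kappa_k-\ell/2\quad\text{for all }k,l;\qquad
\kappa_l-L_{1l}\le-\ell/2\quad\text{for }l\ne2.
\end{equation}
For a large integer $t_0$ put
\[
X=\sup\bigl\{e^{-\kappa_k\z_n}|f_n^k|:\ 1\le k\le K,\ n_2\ge t_0\bigr\}.
\]
Since $2\notin P$, we have $X>0$. Since $f_n$ is polynomially bounded, the
supremum is attained. Below the constants do not depend on $t_0$. By
\eqref{sys}, \eqref{kappa} and Lemma \ref{dtn}, for $n_2\ge t_0$ we have
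\begin{gather}
|g_n^k|\le CX\z_ne^{(\kappa_k-\ell/2)\z_n},\label{g}\\
g_n^1=\frac{\sqrt2}{\alpha_1}\,\z_n
\Bigl(c_{12}e^{-L\z_n}f_n^2+O(Xe^{-\eta\z_n})\Bigr).\label{g1}
\end{gather}
Let the supremum be attained at $(k,n)$. Note that $\z_n$ is large when
$t_0$ is large. We obtain a contradiction in each of three cases.

\emph{Case $k\in P$.} Here $n_k$ is bounded, and
$|f^k_{n\pm e_k}|\le CXe^{\kappa_k\z_n}$. Dividing \eqref{sys} by
$Xe^{\kappa_k\z_n}$ and using \eqref{g}, we get
$\z_n\le C+C\z_ne^{-\ell\z_n/2}$. This is false for large $t_0$.

\emph{Case $k\notin P$, $k\ne2$.} Here $\mu_k\ge1$. The parameter $s$ of
the $k$-line through $n$ is large, because $n_2\ge t_0$. On this line
$|x_m|\le X\psi_m$, where $\psi_m=e^{\kappa_k\nu_k\sqrt{m+s}}$, with
equality at $m=n_k$. Now \eqref{sys}, \eqref{barrier} and \eqref{g} give
$\z_n^{-1}\le C\z_ne^{-\ell\z_n/2}$. This is also false for large $t_0$.

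\emph{Case $k=2$.} Let $M$ be such that $f$ vanishes at all lattice points
with first coordinate greater than $M$. Write $n=(n_1,t,n'')$, so that
$n_1\le M$. Let $s$ be the parameter of the $2$-line through $(0,0,n'')$,
and put
\[
\omega=\nu_1^2/\nu_2^2,\qquad a=L\nu_2,\qquad x_m(j)=f^2_{(m,j,n'')}.
\]
Then $\z_{(m,j,n'')}=\nu_2\sqrt{j+s+m\omega}$. Define $\pi_m(y)$ by
$\pi_{-1}=0$, $\pi_0=1$ and
\[
\sqrt{m+1}\,\pi_{m+1}+\frac{2\mu_1\nu_2}{\nu_1}\sqrt{y+m\omega}\;\pi_m
+\sqrt m\,\pi_{m-1}=0,
\]
and put $p_m(y)=\pi_m(y)\sqrt{y+m\omega}$. As $y\to\infty$, $p_m(y)$ is
asymptotic to a non-zero multiple of $y^{(m+1)/2}$. So Lemma \ref{obs}
applies with $\mu=\mu_2\ge1$, and its constants $T,C,p$ depend neither on
$n$ nor on $t_0$. For $m\le M$ and $t\le j\le t+T$ we have
$|\z_{(m,j,n'')}-\z_n|\le C$.

The quantity $\Phi_m(j)$ equals $g^2_{(m,j,n'')}$. By \eqref{g},
\[
|\Phi_m(j)|\le CX\z_ne^{(L-\eta)\z_n}.
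\]
On the $1$-line through $(0,j,n'')$ the sequence $f^1$ is finitely
supported, and $\pi_m(j+s)$ solves the homogeneous version of \eqref{sys}.
The matrix $\CJ$ is symmetric, and $g^1_{(m,j,n'')}=0$ for $m>M$. Therefore
\[
\sum_{m=0}^M\pi_m(j+s)\,g^1_{(m,j,n'')}=0.
\]
Insert \eqref{g1} here and multiply by $e^{a\sqrt{j+s}}$. Since
$c_{12}\ne0$, the result is
\[
|\Psi(j)|\le CX\z_n^{M+1}e^{(L-\eta)\z_n}.
\]
Finally, $1+t+|s|\le C\z_n^2$, because the parameters of the lines are
bounded below. Lemma \ref{obs} now gives, with $p'$ independent of $t_0$,
\[
Xe^{L\z_n}=|x_{n_1}(t)|\le CX\z_n^{p'}e^{(L-\eta)\z_n}.
\]
This is false for large $t_0$, and Theorem \ref{rellich} is proved. \qed

\section{Proof of Theorems \ref{main} and \ref{wave}}\label{sing}

\subsection{The eigenfunctions.}\label{eig}
Let $\BA U=\lambda U$, $U\ne0$. By \eqref{trace},
$\sum_nr_n^{-1/2}|f_n|^2<\infty$. This implies both the polynomial bound
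and \eqref{sub}. So $U$ is finite by Theorem \ref{rellich}.

Choose $n$ with $u_n\ne0$ and $r_n$ maximal. The condition \eqref{match} at
$n+e_k$ gives $u_n(o_k)=0$ for every $k$. Thus
$\varkappa=\lambda-r_n\in\sigma_p(-\Delta_D)$, and $\varkappa>0$ because
$\G$ is connected. Hence $r_{n'}<\lambda$ for all non-zero components
$u_{n'}$. It follows that the eigenspace is finite-dimensional and that $U$
vanishes on all leads. The eigenfunctions of $-\Delta_D$ also vanish on the
leads, so they are eigenfunctions of a Laplacian on a compact graph.
Therefore the set of numbers $r_n+\varkappa$ has no finite accumulation
points.

\subsection{The rest of the singular spectrum.}
Let $F\in\GH$ be finite, with compactly supported components. Such elements
are dense in $\GH$. Put $U^\ve=(\BA-\lambda-i\ve)^{-1}F$. By the theorem of
de la Vall\'ee Poussin, the singular part of the spectral measure of $F$ is
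carried by the set of those $\lambda$ for which
\begin{equation}\label{vp}
\ve\|U^\ve\|^2=\im(U^\ve,F)\to\infty,\qquad\ve\downarrow0.
\end{equation}
Let $\lambda$ satisfy \eqref{vp} and differ from all the numbers $r_n$ and
$r_n-\nu_k^2/2$. Then no line has parameter $1/2$. We show that $\lambda$
is an eigenvalue. The singular part of the measure is then carried by a
countable set, which completes the proof of part 1) of Theorem \ref{main}.

We apply section \ref{latt} to $U^\ve$, with $R_0$ so large that the
components of $F$ with $r_n\ge R_0$ vanish. Let $\G_0$ be a compact part of
$\G$ containing the finite edges, the supports of the components of $F$,
and an initial segment of each lead. For a family $U\sim\{u_n\}$ put
\[
\|U\|_*=\sum_n\rho_n|f_n|+\sum_{r_n<R_0}\|u_n\|_{L^2(\G_0)}.
\]
Since $|(U^\ve,F)|\le C\|U^\ve\|_*$, the relation \eqref{vp} gives
$\|U^\ve\|_*\to\infty$. Moreover, $V^\ve=U^\ve/\|U^\ve\|_*$ satisfies
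\begin{equation}\label{noflux}
\ve\|V^\ve\|^2\le C/\|U^\ve\|_*\to0.
\end{equation}

From now on $f_n$ refers to $V^\ve$. By \eqref{trace} and \eqref{small},
the hypotheses of Lemma \ref{rec} hold on every line, and
$D_m^2\le C\ve\|V^\ve\|^2$ at the points with $r_n\ge R_0$. On the lines
with $s\ge s_0$ we use (b) with $w\equiv1$, or (c). On the finitely many
other lines we use (a) or (d). Any fixed finite set of values $f_n^k$ is
bounded in terms of $\|V^\ve\|_*=1$. This gives
\begin{equation}\label{poly}
|f_n|\le Cr_n^2
\end{equation}
for all $n$, uniformly in small $\ve$.

For $r_n<R_0$ the components $v_n^\ve$ are bounded in $L^2(\G_0)$, and by
the differential equation they are bounded in $H^2$ on each edge of $\G_0$.
Pass to a sequence $\ve\to0$ along which they converge in $C^1$ on these
edges and all the $f_n^k$ converge. By Lemma \ref{dtn}, the components with
$r_n\ge R_0$ converge as well.

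On the part of a lead outside $\G_0$ we have $v_n^\ve=c_n^\ve e^{-\z_nx}$,
$x\ge0$, with $\re\z_n>0$. If $r_n>\lambda$, the limit is square
integrable. If $r_n<\lambda$, then $\re\z_n=O(\ve)$, and
$|c_n^\ve|^2\le2\re\z_n\|V^\ve\|^2\to0$ by \eqref{noflux}. So the limit
$V\sim\{v_n\}$ is a family in $\CW$ which satisfies \eqref{match} and
$-v_n''+r_nv_n=\lambda v_n$.

This family obeys \eqref{poly}, and $\|V\|_*=1$ by dominated convergence.
On a $k$-line with $\mu_k<1$ we pass to the limit in Lemma \ref{rec}(a).
The term $D_m$ disappears by \eqref{noflux}, and \eqref{small} and
\eqref{poly} then give $m^{1/4}x_m\to0$. Thus $V$ is a non-zero
non-radiating solution. By Theorem \ref{rellich} it is finite, so it is an
eigenfunction.

\subsection{Trees.}
Let $\G$ be as in part 2), and let $U$ be an eigenfunction. By section
\ref{eig}, the edges on which $U$ does not vanish identically are finite
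edges. They form a non-empty forest, which has at least two end vertices.
One of these, say $v$, has degree at least two in $\G$.

By continuity, $u_n(v)=0$ for all $n$. The Kirchhoff condition, or
\eqref{match} if $v$ carries an oscillator, gives $[u_n'](v)=0$. So every
$u_n$ has zero Cauchy data on the unique edge of the forest at $v$, and
vanishes on that edge. This contradiction, together with part 1), proves
part 2).

\subsection{Generic parameters.}
For almost every $(\nu_1,\dots,\nu_K)$ we have
\begin{equation}\label{nonres}
\varkappa+r_n-r_{n'}\notin\sigma_p(-\Delta)\qquad
\text{for all }\varkappa\in\sigma_p(-\Delta_D),\ n\ne n'.
\end{equation}
Fix such frequencies and a pair $(n,\varkappa)$, and let
$\lambda=r_n+\varkappa$. Consider the families $\{u_{n'}\}\subset\CW$ with
$-u_{n'}''+r_{n'}u_{n'}=\lambda u_{n'}$ such that $u_{n'}=0$ for
$r_{n'}>r_n$ and $u_n(o_k)=0$ for all $k$. They form a finite-dimensional
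space independent of $\alpha=(\alpha_1,\dots,\alpha_K)$. On this space
\eqref{match} is a finite linear system whose coefficients are affine in
$\alpha$.

For $\alpha=0$, \eqref{nonres} shows that a solution has only the component
$u_n$, and $u_n\in\CN$. These solutions persist for all $\alpha$. Outside a
proper algebraic set of $\alpha$ the rank of the system is at least its
rank at $\alpha=0$, so there are no other solutions. By section \ref{eig},
each eigenfunction arises from one of the countably many pairs
$(n,\varkappa)$. This proves part 3), and with it Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{wave}.}
The a.c. subspace of $\BA$ is $\GH$. So the statement on $W_\pm$ follows
from Proposition \ref{basic} and Kato's theorem. In the setting \eqref{ES},
$\BA^\circ$ is an orthogonal sum of shifted one-oscillator operators on
half-lines. If $\mu_1,\mu_2<1$, it is purely a.c. by part 2) of Theorem
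\ref{main}, and so the $W_\pm$ are unitary.

It remains to show that the a.c. multiplicity of $\BA$ is infinite almost
everywhere on $\R$. We may choose $Z$ freely for this purpose. Let
$\mu_1<1$, and let $Z$ cut out a small star with centre $o_1$ and edges of
length $a$. Since $K\ge2$, $\BA^\circ$ contains infinitely many shifted
copies of the one-oscillator operator $\mathbf B$ on this star. It suffices
to know that some spectral measure of $\mathbf B$ has positive density
almost everywhere. This belongs to the one-oscillator theory
\cite{NS,S3}, and we include a short proof.

Let $F=\varphi\chi_0$, where $\varphi=\sin(\pi x/a)$ on one edge and
$\varphi=0$ on the others. Let $U=(\mathbf B-\Lambda)^{-1}F$ with
$\Lambda=\lambda+i\ve$. The values $x_m=u_m(o_1)$ satisfy
\[
\frac{\alpha_1}{\sqrt2}\bigl(\sqrt{m+1}\,x_{m+1}+\sqrt m\,x_{m-1}\bigr)
+d_1\z_m\coth(a\z_m)\,x_m=\frac{\delta_{m0}\,\pi/a}{(\pi/a)^2+\z_0^2}.
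\]
For $\lambda$ outside a countable set, each coefficient has a finite limit
as $\ve\to0$. For a fixed large $m_1$, Lemma \ref{rec}(a) and \eqref{small}
give
\[
\sup_{m\ge m_1}|x_m|\le\frac12\sup_{m\ge m_1}|x_m|+C\sqrt\ve\,\|U\|,
\]
and the supremum is finite. Solving the recurrence backwards, we get
$|x_0|+|x_1|\le C\sqrt\ve\,\|U\|$. The equation for $m=0$ now shows that
$\im(U,F)=\ve\|U\|^2$ is bounded away from zero as $\ve\to0$. So the
spectral measure of $F$ has positive density almost everywhere. \qed

\section{Proof of Theorem \ref{sharp}}\label{ex}

Let $o_1=L/2$ and $o_2=-L/2$. On $\CD^\bullet$ the quadratic form of $\BA$
is $\ba=\ba_0+\alpha_1\bb_1+\alpha_2\bb_2$, where
\[
\ba_0[U]=\sum_n\int_\R\bigl(|u_n'|^2+r_n|u_n|^2\bigr)dx,\qquad
\bb_k[U]=\int_{\R^2}q_k|U(o_k,\bq)|^2d\bq.
\]
Let $\bd$ be the domain of $\ba_0$. We have
$|\bb_k[U]|\le\sum_n\sqrt{2n_k+1}\,|f_n^k|^2$ and
$2\sqrt r\,|u(o_k)|^2\le\int_\R(|u'|^2+r|u|^2)\,dx$. As in \cite{S1,ES2},
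these give
\begin{equation}\label{form}
\alpha_k|\bb_k[U]|\le\mu_k^{-1}\ba_0[U].
\end{equation}
The set $\CD^\bullet$ is dense in $\bd$, since the jumps $[u_n'](o_k)$ can
be adjusted by corrections which vanish at the $o_k$ and are small in
$H^1$.

\subsection{Critical coupling.}
Take $Z=\{0\}$. Applying \eqref{form} on each half-line, we see that
$\BA^\circ\ge0$. By Proposition \ref{basic}, the negative spectrum of $\BA$
is discrete. So it suffices to find $U\in\bd$ with $\ba[U]<0$. Let
\[
U=\sqrt\kappa\,e^{-\kappa|x|}\,\chi_0(q_1+\kappa\alpha_1/\nu_1^2)\,
\chi_0(q_2+\kappa\alpha_2/\nu_2^2).
\]
Then
\[
\lim_{L\to0}\ba[U]=\frac{\nu_1^2+\nu_2^2}2
+\kappa^2\bigl(1-\mu_1^{-2}-\mu_2^{-2}\bigr).
\]
This is negative for large $\kappa$, which proves part 1).

\subsection{Embedded eigenvalues.}
The construction follows the Fabry--P\'erot mechanism known in waveguide
physics, see \cite{Sa}: each oscillator acts as a perfect mirror at one
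energy, and a standing wave is trapped between the two. By scaling we take
$\nu=1$, so that $r_n=|n|+1$. We write $\alpha=\alpha_1=\alpha_2$.

The form $\ba$ is bounded below and closed on $\bd$
\cite[Theorem 2.1]{ES2}. We restrict it to the closed subspace $\bd'$
defined by
\[
u_{0,0}=0,\qquad u_{n_1,n_2}(x)=u_{n_2,n_1}(-x).
\]
Let $\lambda_1(L)\le\lambda_2(L)\le\dots$ be the min-max values of the
restricted form. They are continuous in $L$, as one sees by the dilation of
$x$ which brings the points $o_k$ to fixed positions.

Consider also the form $\ba_\infty=\ba_0+\alpha\bb_1$ on
$\{U\in\bd:u_{0,0}=0\}$. Its min-max values $\lambda_j(\infty)$ do not
depend on $L$ and do not exceed $2$. By \eqref{form}, for $N$ large we have
$\ba_\infty[U]\ge2\|U\|^2$ on the subspace where $f_n^1=0$ for $|n|\le N$.
This subspace has finite codimension, so $\lambda_j(\infty)=2$ for large
$j$.

The form $\ba_\infty$ splits according to the value of $n_2$. Its part with
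$n_2=1$ corresponds to the one-oscillator operator on the line, shifted by
$3/2$. That operator is non-negative and has an eigenvalue below $1/2$
\cite[Theorem 5.2]{NS}. Hence $\lambda_{j_0}(\infty)\in[3/2,2)$ for some
$j_0$.

Choose smooth functions $\phi_1,\phi_2$ on $\R_+$ with
$\phi_1^2+\phi_2^2=1$ and $|\phi_i'|\le C/L$, such that $\phi_1=0$ on
$[0,L/8]$ and $\phi_1=1$ on $[L/4,\infty)$. Extend them by zero to $x<0$.
For $U\in\bd'$ the two half-lines contribute equally to $\ba[U]$ and to
$\|U\|^2$. The IMS localization formula on $\R_+$ gives
\[
\tfrac12\ba[U]\ge\ba_\infty[\phi_1U]+2\|\phi_2U\|^2-CL^{-2}\|U\|^2.
\]
Thus $\lambda_j(L)\ge\lambda_j(\infty)-CL^{-2}$ for all $j$. Conversely,
test functions for $\ba_\infty$ can be multiplied by $\phi_1$ and extended
by symmetry, which gives
$\limsup_{L\to\infty}\lambda_j(L)\le\lambda_j(\infty)$.

So $\lambda(L):=\lambda_{j_0}(L)$ tends to a point of $[3/2,2)$. For large
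$L$ it lies below the essential spectrum of the restricted form, and is
therefore an eigenvalue. By continuity, there are arbitrarily large $L$ for
which $L\sqrt{\lambda(L)-1}$ is an odd multiple of $\pi$. Fix such an $L$,
and let $U\in\bd'$ be an eigenfunction.

The Euler--Lagrange equation for $U$ holds against the symmetric test
functions with $u_{0,0}=0$, and it holds automatically against the
antisymmetric ones. Hence the differential equations and the conditions
\eqref{match} are satisfied for all $n\ne(0,0)$. Now replace the component
$u_{0,0}=0$ by
\[
u_{0,0}(x)=\begin{cases}
c\cos\bigl(x\sqrt{\lambda(L)-1}\bigr),&|x|\le L/2,\\
0,&|x|>L/2.
\end{cases}
\]
This function solves its differential equation. It vanishes at $o_1$ and
$o_2$, so the other matching conditions are unchanged. The jumps of its
derivative at the two points are equal to the same non-zero multiple of
$c$. Since $u_{1,0}(o_1)=u_{0,1}(o_2)$, a single choice of $c\in\C$
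satisfies both conditions \eqref{match} for $n=(0,0)$. We obtain an
eigenfunction of $\BA$ with eigenvalue $\lambda(L)\in(1,2)$. The a.c.
spectrum is $[1,\infty)$ by \cite[Theorem 2.6]{ES1}, and part 2) is proved.
\qed

\end{document}
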